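\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{hone}{(H1)}
\newtheorem*{htwo}{(H2)}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\renewcommand\labelenumi{\textup{\alph{enumi})}}
\newcommand\E{\mathbb E}
\newcommand\rd{\mathbb R^d}
\newcommand\one{\mathbf 1}
\newcommand\cL{\mathscr L}
\newcommand\cJ{\mathscr J}
\newcommand\cE{\mathscr E}
\newcommand\cW{\mathscr W}
\newcommand\sd{\mathsf d}
\newcommand\sr{\mathsf r}
\newcommand\ls{\lesssim}
\newcommand\law{\mathrm{law}}
\newcommand\dif{\,\mathrm d}

\begin{document}
\title[Brownian models of queueing networks at all loads]{A load-independent Wasserstein-$1$ bound between generalized Jackson networks and reflected Brownian motion}
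\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the queue lengths $Q$ of a generalized Jackson network with its Brownian model $Z$:
\begin{gather*}
Q(t)=Q(0)-R\delta t+N(t)+RI(t),\\
Z(t)=Z(0)-R\delta t+B(t)+RY(t).
\end{gather*}
Here $\delta_j>0$ is the spare capacity of station $j$. We prove that in steady state
\[
W_1(\law(Q),\law(Z))\le C,
\]
with $C$ independent of $\delta_1,\dots,\delta_d$. No relation between these numbers is assumed. The bound therefore covers multi-scale heavy traffic and arbitrary mixtures of bottleneck and non-bottleneck stations. A matching lower bound holds for every network under consideration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider an open network of $d$ single-server stations with renewal arrivals, i.i.d.\ service times and Markovian routing. Its queue lengths and its Brownian model solve two reflection problems in the orthant $O=[0,\infty)^d$:
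\begin{gather}
Q(t)=Q(0)+\theta t+N(t)+RI(t),\label{queue}\\
Z(t)=Z(0)+\theta t+B(t)+RY(t).\label{rbm}
\end{gather}
If $\Gamma$ is the routing matrix, $\alpha$ the vector of external arrival rates and $\mu$ the vector of service rates, then
\[
R=\mathrm{Id}-\Gamma^\top,\qquad \lambda=R^{-1}\alpha,\qquad \delta=\mu-\lambda,\qquad \theta=-R\delta .
\]
In \eqref{queue}, $I_j(t)/\mu_j$ is the idle time of server $j$, and $N$ is the noise of the network. In \eqref{rbm}, $B$ is a Brownian motion with the covariance matrix $\Sigma$ given in \eqref{cov}, and $Y_j$ is continuous, nondecreasing, and grows only when $Z_j=0$.

The process $Z$ was constructed in \cite{HR81}. It arises as a heavy-traffic limit in \cite{Rei84}; see \cite{CM91} for networks with non-bottleneck stations. If $\delta>0$, it has a unique stationary law $\pi$ \cite{HW87}. Convergence of the stationary laws was proved in \cite{GZ06,BL09,BDM17} when all $\delta_j$ tend to zero at the same speed. When they tend to zero at widely different speeds, the limit is a product of exponential laws \cite{DGX23,GCD24}. None of these limit theorems comes with a rate.

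In practice, for instance in the QNET method \cite{HN90}, the Brownian model is applied to one network whose loads belong to no particular regime. This raises the question whether the model is \emph{universal}: is its error bounded independently of the loads? Bounds of this kind are known for a single station, see e.g.\ \cite{GHM14,BDF16}. For networks, Braverman and Scully \cite{BS24} set up the generator comparison for two queues in tandem, and they state the required derivative estimates for $Z$ as an open problem. We answer the question affirmatively for any number of stations and any routing matrix.

We attach a \emph{clock} $k$ to every external arrival stream and to every server. Let $T_k$ be its generic duration, normalized to have mean $1$. Let $\eta_k$ be the change of $Q$ when the clock rings; it is independent of $T_k$. Thus $\eta_k=e_i$ for arrivals at $i$, and $\E\eta_k=-R_j$ for server $j$, where $R_j$ is the $j$th column of $R$. Put $\nu_k=\alpha_i$, resp.\ $\nu_k=\lambda_j$, and
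\begin{equation}\label{cov}
\xi_k=\eta_k-T_k\E\eta_k,\qquad \Sigma_k=\E\,\xi_k\xi_k^\top,\qquad \Sigma=\sum_k\nu_k\Sigma_k .
\end{equation}
Our assumptions involve constants $A,A_1,A_2,\dots$.

\begin{hone}
$\Gamma$ has spectral radius less than $1$. Moreover $\lambda_j<\mu_j\le1$ for all $j$, $\nu_k\ge1/A$ for all $k$, and $\Sigma\ge \mathrm{Id}/A$.
\end{hone}
\begin{htwo}
$T_k>0$ a.s., and $\E T_k^i\le A_i$ for all $k$ and $i$.
\end{htwo}

The condition $\mu_j\le 1$ fixes the unit of time. Sufficient conditions for the network to have a stationary version can be found in \cite{Dai95}. We work with an arbitrary stationary version, indexed by $t\in\mathbb R$, and write $Q=Q(0)$.

\begin{notation}
$W_1$ is the Wasserstein-$1$ distance. In its dual form it suffices to use smooth $1$-Lipschitz functions $h$. The constants $c,C$, and those implied by $\ls$ and $O(\cdot)$, depend only on $\Gamma$, $A$, finitely many $A_i$, and the constants in the hypotheses of the statement at hand. They never depend on $\delta$. An exponent $p$ without quantifier obeys the same rule and may grow from line to line.

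We write $D_j=R_j\cdot\nabla$, and $M:M'$ for the Hilbert--Schmidt product. \emph{Face $j$} is $\{x\in O:x_j=0\}$. A \emph{cubic} is a polynomial of degree at most $3$. For a path $\omega$ we set $\omega^*(t)=\sup_{u\le t}|\omega(u)|$. A bound on a Hessian is also read as a local Lipschitz bound on the gradient, so it passes to the faces of $O$.
\end{notation}

\subsection{Main result}

\begin{theorem}\label{main}
Under \textup{\textbf{(H1)}} and \textup{\textbf{(H2)}},
\[
W_1(\law(Q),\pi)\le C,
\]
where $C$ does not depend on $\delta$. In particular, if $Z\sim\pi$, then for every station $j$, whatever the loads at the other stations,
\[
|\E Q_j-\E Z_j|\le C,\qquad W_1\big(\law(\delta_jQ_j),\law(\delta_jZ_j)\big)\le C\delta_j .
\]
\end{theorem}

For example, in the multi-scale regime $\delta_j=\varepsilon^j$ of \cite{DGX23}, the scaled error at station $j$ is $O(\varepsilon^j)$. Section~\ref{s:lower} shows that the order of the bound cannot be improved. We do not track the dependence of $C$ on $d$, and we have not minimized the number of moments used.

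The method comes from Deng, Schilling and Xu \cite{DSX23}, who compared SDEs with stable and Brownian noise. They write the error by Duhamel's principle as an integrated difference of a jump generator and a diffusion generator. They then use Bismut's formula for short times and contraction for long times. See \cite{JPPX26} for a use of Duhamel's principle in many-server queues.

Two new difficulties occur here. The diffusion is reflected obliquely in a domain with corners, and its drift is unbounded on the natural scale of the slowest station. We prove a Hessian estimate which holds up to the corners and uniformly in the drift. It rests on the convexity of $Y$ in the starting point. We then show that the solution of the Poisson equation consists of nested boundary layers, and we compare the generators on one length scale at a time.

\subsection{Preliminaries}

\subsubsection*{Scales}
Fix a large constant $\Lambda=\Lambda(\Gamma)\ge4$. Arrange the $\delta_j$ in decreasing order and cut the list wherever two neighbours have ratio larger than $\Lambda$. This gives $n\le d$ groups. Let $F_m$ be the union of the first $m$ groups, the \emph{fast} stations at level $m$, and let $S_m$ be its complement. Let $\ell_m$ be the power of $2$ with $1\le\ell_m\min_{F_m}\delta_j<2$. Put $F_0=\emptyset$, $\ell_0=1$ and $\ell_{n+1}=\infty$. Then $\delta_j\asymp1/\ell_m$ in the $m$th group.

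When the level is clear we drop the index $m$. The inverse $R_{FF}^{-1}$ dominates the identity matrix entrywise, while $R_{FS}\le0$ and $R_{SF}\le0$. We choose $\Lambda$ so large that
\[
\hat\delta:=-R_{FF}^{-1}\theta_F=\delta_F+R_{FF}^{-1}R_{FS}\delta_S\ge(2\ell_m)^{-1}\one .
\]
As in \cite{CM91}, fast stations are removed by the projection
\[
\Pi_mx=x-\sum_{j\in F}(R_{FF}^{-1}x_F)_jR_j
\]
onto $E_m=\{x_F=0\}$. It maps $O$ onto $O_m=O\cap E_m$, and $|\Pi_m\theta|\ls1/\ell_{m+1}$. A function $g$ is \emph{$m$-invariant} if $g=g\circ\Pi_m$, that is, if $D_jg=0$ for $j\in F_m$.

\subsubsection*{The reflection map}
We use the following facts, see \cite{HR81,Rei84} and \cite[Chapter 7]{CY01}. Let $\zeta$ be c\`adl\`ag with $\zeta(0)\in O$. The reflection problem $z=\zeta+Ry$ has a unique solution, and it is Lipschitz in $\zeta$ for the supremum norm. The regulator $y$ is the least nondecreasing path with $y(0)=0$ and $\zeta+Ry\ge0$. In particular, $y$ is convex in $\zeta$. The same holds for $R_{FF}$. Part a) of the next lemma is a version of a comparison used in \cite{BC20}.

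\begin{lemma}\label{skor}
Let $z(t)=z(0)+\theta t+\omega(t)+Ry(t)$ be a solution, $\omega(0)=0$, and fix a level $m$.
\begin{enumerate}
\item $|z_F(t)|\ls\sum_{j\in F}\hat z_j(t)$, where $\hat z_j$ is the one-dimensional reflection of $z_j(0)+\omega_j(t)-ct/\ell_m$.
\item $|y_S(t)|+|\Pi_m(z(t)-z(0))|\ls\omega^*(t)+t/\ell_{m+1}$. Consequently,
\[
|z(t)-z(0)|\ls|z_F(0)|+\omega^*(t)+t/\ell_{m+1}.
\]
\item If $t-u>C\ell_m(|z_F(u)|+|\omega(t)-\omega(u)|)$, then $y_j(t)>y_j(u)$ for all $j\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $l$ be the vector of one-dimensional regulators. For small $c$ the path
\[
\hat y=(\hat\delta-c\ell_m^{-1}R_{FF}^{-1}\one)t-R_{FF}^{-1}R_{FS}y_S+R_{FF}^{-1}l
\]
is nondecreasing. Substituting it for $y_F$ turns $z_F$ into $\hat z\ge0$. Hence $y_F\le\hat y$, and $z_F\le R_{FF}^{-1}z_F\le R_{FF}^{-1}\hat z$.

b) Minimality gives $y(t)\le\delta t+\omega^*(t)R^{-1}\one$, and $\Pi_m$ annihilates $R_j$ for $j\in F$. For the last bound use a).

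c) The increments over $[u,t]$ satisfy $\Delta y_F\ge\hat\delta(t-u)+R_{FF}^{-1}(\Delta z_F-\Delta\omega_F)$.
\end{proof}

\subsubsection*{Weights}
We write $w\in\cW(s)$ if $w>0$ and $w(x+y)\le Cw(x)(1+|y|/s)^C$ on $\rd$. Such a weight is comparable to a smooth $\tilde w$ with $|\nabla^i\tilde w|\ls s^{-i}w$. Put $\varphi(t)=(1+t^2)^{-1}$ and
\[
\Theta_m(x)=1+\sum_{j\in F_m}\delta_j|x_j|,\qquad V_m(x)=1+\sum_{i\in S_m}\delta_i|x_i|,\qquad V=V_0 .
\]
Let $\sd_m(x)\le\sr_m(x)$ be the two smallest entries of the list formed by the numbers $|x_i|$, $i\in S_m$, and two copies of $\ell_{m+1}$. They measure the distance to the slow faces and to the slow corners. The boundary layers are described by
\[
K_n=\ell_n,\qquad K_m=\ell_m+\varphi(\sd_m/\ell_m)K_{m+1}\quad(0\le m<n).
\]
Note that $K_m\in\cW(\ell_m)$ and $V_m\in\cW(\ell_{m+1})$.

We shall use the following \emph{chaining remark}. Let $w\in\cW(s)$. Suppose that for each $x\in O_m$ there is a cubic $q_x$ with $|g-q_x|\le w(x)$ on $O_m\cap B(x,s)$. Then $|g(z)-q_x(z)|\ls w(x)(1+|z-x|/s)^p$ on all of $O_m$. To see this, compare the cubics of overlapping balls along the segment from $x$ to $z$, using the equivalence of norms on the space of cubics.

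\subsubsection*{The stationary equation}
We follow \cite{BDM17,BS24}. Let $U_k$ be the residual normalized duration of clock $k$, and let $U=\sum_kU_k$. A running clock decreases at speed $\alpha_i$, resp.\ $\mu_j$. When it rings, a fresh duration is drawn. The clock of an idle server stays frozen at this fresh value. Simultaneous events are processed in a fixed order.

The compensated process $X=Q-\sum_kU_k\E\eta_k$ jumps by an independent, centred copy of $\xi_k$ when clock $k$ rings. Between events,
\[
\dot X=\sum_j\big(\mu_j\one_{\{Q_j=0\}}-\delta_j\big)R_j .
\]
If $M$ is the sum of the jumps of $X$, then $N(t)=M(t)+\sum_k(U_k(t)-U_k(0))\E\eta_k$.

Let $\langle g\rangle_k$ be the expected sum of $g$ over the states just before the $k$-events in $(0,1]$. Set
\begin{gather*}
\cL=\tfrac12\Sigma:\nabla^2+\theta\cdot\nabla,\qquad \cJ_ka(x)=\E a(x+\xi_k)-a(x),\\
\cE(a)=\sum_k\langle\cJ_ka(X)\rangle_k-\tfrac12\,\E\,\Sigma:\nabla^2a(X).
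\end{gather*}
All moments of $Q$ and $U$ are finite by Lemma~\ref{decouple} below. For a smooth function of $(X,U_k)$ with polynomially bounded derivatives, the expected drift and the expected jumps therefore cancel. For functions of $X$ this reads
\begin{equation}\label{bar}
\E\cL a(X)+\cE(a)+\sum_j\mu_j\E[D_ja(X);Q_j=0]=0 .
\end{equation}

\section{Proof of Theorem \ref{main}}

The analytic input is the following lemma, which is proved in Section~\ref{s:grad}. Let $P_t$ be the semigroup of $Z$.

\begin{lemma}\label{grad}
Let $h$ be smooth and $1$-Lipschitz, and let $f=\int_0^\infty(P_th-\pi(h))\dif t$. Then $f$ has a locally Lipschitz gradient on $O$, $\cL f=\pi(h)-h$ in the interior, and $D_jf=0$ on face $j$. Moreover, the following hold for $0\le m\le n$.
\begin{enumerate}
\item For $x\in O$ there is an $m$-invariant cubic $q$ with $|\nabla^2(f-q)|\ls V^pK_m$ on $O\cap B(x,\ell_m)$.
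\item $|D_jf(x)|\ls x_j(1+x_j/\ell_m)^p(V^pK_m)(x)$ for all $j$ and $x\in O$.
\item If $m<n$, $\ell_m\le s\le\ell_{m+1}$ and $x\in O_m$, there is a cubic $q$ with
\[
|f-q|\ls s^2\big(V_m^p(s+K_{m+1}\gamma_s)\big)(x)\quad\text{on }O_m\cap B(x,s),
\]
where
\[
\gamma_s=\varphi\Big(\frac{\sd_m}s\Big)\bigg[\frac{\ell_m}s+\Big(\frac{s+\sd_m}{s+\sr_m}\Big)^{1/2}\bigg].
\]
\end{enumerate}
\end{lemma}

The next three lemmas concern the network. Fix a level $m$, write $\ell=\ell_m$, and put
\[
[w]=\E w(Q),\qquad \Xi=1+U+|Q_F|/\ell,\qquad \beta=\ell_{m+1}^{-1}+\sum_{i\in S}\one_{\{Q_i=0\}} .
\]
For $w\in\cW(\ell)$, the variables $w(Q)$, $w(X)$, $w(\Pi Q)$ and $w(\Pi X)$ differ by factors $O(\Xi^p)$.

\begin{lemma}\label{decouple}
For every $p$ the following hold.
\begin{enumerate}
\item If $w\in\cW(\ell)$, then $\E[\Xi^pw(Q)]+\langle\Xi^pw(Q)\rangle_k\ls[w]\ls\E w(\Pi X)<\infty$.
\item If $m<n$, $\ell\le L\le\ell_{m+1}$ and $w\in\cW(L)$, then
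\[
\E\big[\beta(1+\ell\,\Xi/L)^pw(\Pi X)\big]\ls[w]/L.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\ge1$, let $\mathsf n(t)$ be the number of events in $(0,t]$ and let $T^*(t)$ be the largest duration drawn in this period. Set
\[
G(t)=1+t^{-1}\mathsf n(t)+t^{-1/2}\big(M^*(t)+T^*(t)\big).
\]
Each clock rings at most once more than a renewal process with durations $T_k$. Hence, by Burkholder's inequality and Wald's identity, all conditional moments of $G(t)$ given the state at time $0$ are bounded, uniformly in $t$ and in the state. Also $N^*(t)\ls U(0)+\sqrt t\,G(t)$.

a) We first show that
\begin{equation}\label{clock}
\E[U_k^pw(Q)]\ls[w],\qquad w\in\cW(1).
\end{equation}
Given $Q$, a frozen clock has the law of $T_k$. Suppose that clock $k$ is running at time $0$ and started in $(-b,1-b]$, $b\in\mathbb N$. Then its duration is at least $\max\{U_k,c(b-1)\}$. Moreover, $|Q(0)-Q(-b)|$ is at most twice the number of events in $(-b,0]$. Condition on $Q(-b)$ and use the Cauchy--Schwarz inequality and \textbf{(H2)}. The contribution of $b$ is then $\ls b^{-2}\E w(Q(-b))$, which gives \eqref{clock}.

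Next, let $o_b$ be the oscillation of $N/\ell$ on $[-b\ell^2,0]$. Start Lemma~\ref{skor}~a) at time $-t$ and let $t\to\infty$. By stationarity the initial state drops out, and
\[
|Q_F|/\ell\ls1+\sup_b\,(o_b-cb)_+ .
\]
By Lemma~\ref{skor}~b), $w(\Pi Q)\ls(b+o_b)^Cw(\Pi Q(-b\ell^2))$. Given the state at time $-b\ell^2$, every $L^{i}$-norm of $o_b$ is $\ls\sqrt b\,(1+U(-b\ell^2))$. Thus Markov's inequality and \eqref{clock} give
\[
\E\big[(o_b-cb)_+^p\,w(\Pi Q)\big]\ls b^{-2}\,\E w(\Pi Q).
\]
Summing over $b$, we get $\E[\Xi^pw(\Pi Q)]\ls\E w(\Pi Q)$. The case $m=n$, $w=1$ shows that all moments are finite.

If $w'$ is any of the four variables listed before the lemma, then $w(\Pi Q)^2\ls w'\,\Xi^pw(\Pi Q)$. By Cauchy--Schwarz, $\E w(\Pi Q)\ls\E w'$, so all four expectations are comparable. Finally, the sum defining $\langle\Xi^pw(Q)\rangle_k$ is at most $CG(1)^C$ times the value of $\Xi^pw(Q)$ at time $0$.

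b) The term $\ell_{m+1}^{-1}$ is covered by a). Let $g=(1+\ell\,\Xi/L)^pw(\Pi X)$ and $i\in S$. By stationarity,
\[
\mu_iL^2\,\E[g;Q_i=0]=\E\int_0^{L^2}g(t)\dif I_i(t).
\]
Lemma~\ref{skor} gives $\sup_{t\le L^2}g(t)\ls(\Xi G(L^2))^Cw(Q)$ and $I_i(L^2)\ls L\,\Xi G(L^2)$. Now use a).
\end{proof}

We now compare the generators on a single scale $s$. The first bound below costs a constant on every dyadic scale. The second is summable over the scales.

\begin{lemma}\label{gen}
Let $m<n$, $\ell\le s\le L\le\ell_{m+1}$ and $w\in\cW(L)$. Let $a$ be smooth and $m$-invariant, with $|\nabla^ia|\ls s^{2-i}\,w\circ\Pi$ for every $i\ge2$. Then
\begin{gather}
|\cE(a)|\ls[w]/s,\label{crude}\\
|\cE(a)|\ls\varepsilon[w],\qquad\text{where }\varepsilon=\ell s^{-2}+(sL)^{-1/2}.\label{fine}
\end{gather}
\end{lemma}

\begin{proof}
(1) Let $g$ be $m$-invariant with $|\nabla^ig|\ls s^{-i}\,w\circ\Pi$ for $i\ge0$. We claim that there are bounded constant vectors $c_{kl}$ such that
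\begin{equation}\label{palm}
\langle g(X)\rangle_k-\nu_k\E g(X)=\sum_lc_{kl}\cdot\langle\nabla g(X)\rangle_l+O(\varepsilon[w]).
\end{equation}
If $k$ is the clock of a server $j\in F$, put $\psi=U_k-(R_{FF}^{-1}X_F)_j$. Otherwise put $\psi=U_k$. The idleness of the fast stations cancels in $\dot\psi$ and does not affect $g$. Hence, between events,
\[
\dot\psi=-\nu_k+O(\beta),\qquad \dot g=O(\beta\, w(\Pi X)/s).
\]
At an $l$-event, $\psi$ makes a jump $\Delta\psi$ which is independent of the past and has mean $\one_{\{l=k\}}$. By Taylor's formula, the expected jump of $\psi g$ is
\[
\one_{\{l=k\}}g+\E[\Delta\psi\,\xi_l]\cdot\nabla g+O\big((1+|\psi|)s^{-2}w(\Pi X)\big).
\]
Apply the stationary equation to $\psi g$, and note that $|\psi|\ls\ell\,\Xi$. By Lemma~\ref{decouple}~a), the jump remainders contribute $O(\ell s^{-2}[w])$. By Cauchy--Schwarz and Lemma~\ref{decouple}~b), used at the scales $L$ and $s$, the drift remainders contribute
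\[
\E\big[\beta(1+\ell\,\Xi/s)w(\Pi X)\big]\ls(sL)^{-1/2}[w].
\]
This proves \eqref{palm}. Its right-hand side is $O([w]/s)$.

Since $\cJ_ka=\frac12\Sigma_k:\nabla^2a+O(w\circ\Pi/s)$, the choice $g=\Sigma_k:\nabla^2a$ yields \eqref{crude}. If in addition $|\nabla a|\ls s\,w\circ\Pi$, then \eqref{bar}, \eqref{crude} and Lemma~\ref{decouple}~b) give
\begin{equation}\label{laplace}
|\E\,\Sigma:\nabla^2a(X)|\ls(s^{-1}+s/L)[w].
\end{equation}

(2) Let $g$ be as in (1), and let $H_u$ be convolution with $N(0,u\Sigma)$. For $u\le L^2$ and $\sigma=\max\{s,\sqrt u\}$ we have $|\nabla^iH_u\nabla g|\ls\sigma^{-1-i}w\circ\Pi$. Insert \eqref{laplace}, at the scale $\sigma$, into
\[
\nabla g=H_{L^2}\nabla g-\tfrac12\int_0^{L^2}\Sigma:\nabla^2H_u\nabla g\dif u .
\]
This gives
\[
|\E\nabla g(X)|\ls\Big(\frac1L+\int_0^{L^2}\Big(\frac1{\sigma^4}+\frac1{L\sigma^2}\Big)\dif u\Big)[w]\ls\varepsilon[w].
\]
By (1), applied to $s\nabla g$, also $|\langle\nabla g(X)\rangle_l|\ls\varepsilon[w]$.

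Expand $\cJ_ka$ to third order and use \eqref{palm}. Then $\cE(a)$ is a bounded linear combination of the entries of $\langle\nabla^3a(X)\rangle_l$, plus $O(\varepsilon[w])$. Taking for $g$ the entries of $\nabla^2a$ proves \eqref{fine}.
\end{proof}

\begin{lemma}\label{small}
Let $m<n$, $\ell\le s\le L\le\ell_{m+1}$ and $w\in\cW(L)$. Then
\[
[w\,\varphi(\sd_m/s)]\ls\frac sL[w],\qquad\Big[\frac w{s+\sr_m}\Big]\ls\frac1L[w].
\]
\end{lemma}

\begin{proof}
By monotonicity we may assume that $s$ exceeds a large constant; the claim is trivial if $L$ does not. Let $i\ne j$ lie in $S$. We treat two cases together:
\begin{itemize}
\item $\zeta=x_i$, $\omega=s^{-1}\varphi(\zeta/s)$, and $\Phi''=\omega$ with $\Phi(0)=\Phi'(0)=0$;
\item $\zeta=(x_i,x_j)$, $\Phi=(s^2+|\zeta|^2)^{1/2}$, and $\omega=1/\Phi$.
\end{itemize}
It suffices to show $[w\omega]\ls[w]/L$. In both cases $\Phi$ is convex, $|\nabla\Phi|\ls1$, $\Delta\Phi\ge\omega$, and $|\nabla^k\Phi|\ls s^{2-k}\omega$ for $k\ge2$.

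Let $\tilde w$ be a smooth version of the weight $w/(1+|\zeta|/L)\in\cW(L)$, and put $a=(\Phi\tilde w)\circ\Pi$. The matrix $\Pi\Sigma\Pi^\top$ is uniformly elliptic on $E_m$. Therefore, on $E_m$,
\[
|\nabla a|\ls w,\qquad \Sigma:\nabla^2a\ge c\tilde w\omega-Cw/L,\qquad |\nabla^ka|\ls s^{2-k}(\tilde w\omega+w/L)\quad(k\ge2).
\]
Since $\tilde w\omega+w/L\in\cW(s)$, we get from \eqref{bar}, \eqref{crude} and Lemma~\ref{decouple}
\[
[\tilde w\omega]\ls[w]/L+[\tilde w\omega]/s .
\]
The last term can be absorbed. Finally, $w\omega\ls\tilde w\omega+w/L$, because $|\zeta|\omega\ls1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) \emph{The mass of the boundary layers.} We claim that for every $p$ and $m<n$,
\begin{equation}\label{mass}
[V_m^pK_{m+1}]\ls\ell_{m+1},\qquad [V_m^p]\ls1,\qquad [V_m^pK_m]\ls\ell_m .
\end{equation}
The third bound is trivial at level $n$. Assume it at level $m+1$. Since $V_m\ls(1+|x_{F_{m+1}}|/\ell_{m+1})V_{m+1}$, Lemma~\ref{decouple}~a) gives the first bound. The second follows from $K_{m+1}\ge\ell_{m+1}$, and the third from Lemma~\ref{small}.

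Fix $m<n$, and put $W=V_m^pK_{m+1}$ and $L=\ell_{m+1}$. Let $s,\sigma,\rho$ run over the powers of $2$ in $[\ell,L]$. We claim that
\begin{equation}\label{sum}
\sum_ss^{-1}[W\gamma_s]\ls1 .
\end{equation}
By Lemma~\ref{small} and \eqref{mass}, the first part of $\gamma_s$ contributes $\ls\sum_s\ell/s\le2$. For the second part,
\begin{align*}
\sum_s\frac{\varphi(\sd/s)}s\Big(\frac{s+\sd}{s+\sr}\Big)^{1/2}
&\ls(\ell+\sd)^{-1/2}(\ell+\sr)^{-1/2}\\
&\ls\sum_{\sigma\le\rho}(\sigma\rho)^{-1/2}\varphi(\sd/\sigma)\varphi(\sr/\rho).
\end{align*}
Apply the first bound of Lemma~\ref{small} to $W\varphi(\sr/\rho)\in\cW(\rho)$, sum over $\sigma$, and then apply the second bound. The contribution is
\[
\ls\sum_\rho\rho^{-1}[W\varphi(\sr/\rho)]\ls[W/(\ell+\sr)]\ls[W]/L\ls1 .
\]

(2) \emph{Decomposition of $f$.} Let $h$ and $f$ be as in Lemma~\ref{grad}. Choose $c_1,\dots,c_4$ so that $g(-t)=\sum_kc_kg(kt)$ for all cubics $g$ of one variable. Use this formula in each coordinate to extend $f|_{O_m}$ to a function $g_m$ on $E_m$.

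Let $\varrho$ be a smooth, compactly supported kernel on $E_m$ which reproduces cubics, and let $\varrho_s$ be its rescaling to length $s$. Put $f_{m,s}=(g_m*\varrho_s)\circ\Pi_m$; in particular $f_{n,s}=f(0)$. Then
\[
f_{0,1}=f(0)+\sum_{m<n}\Big(b_m+\sum_{\ell_m\le s<\ell_{m+1}}a_{m,s}\Big),
\]
where $a_{m,s}=f_{m,s}-f_{m,2s}$ and $b_m=f_{m,\ell_{m+1}}-f_{m+1,\ell_{m+1}}$ are $m$-invariant.

The extension reproduces cubics, and our weights have comparable values at $x$ and at the reflected points. By the chaining remark, Lemma~\ref{grad}~c) therefore holds for $g_m$ on all balls of radius $Cs$ in $E_m$. Hence, on $E_m$,
\[
|\nabla^ia_{m,s}|\ls s^{2-i}(w'+w'')\quad(i\ge0),\qquad w'=sV_m^p\in\cW(L),\quad w''=W\gamma_s\in\cW(s).
\]
Split $a_{m,s}$ in the proportion $\tilde w':\tilde w''$. Apply \eqref{fine} to the first part and \eqref{crude} to the second. By \eqref{mass} and \eqref{sum},
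\[
\sum_s|\cE(a_{m,s})|\ls\sum_s\Big(\frac\ell s+\Big(\frac sL\Big)^{1/2}+\frac{[W\gamma_s]}s\Big)\ls1 .
\]

Now let $x\in E_m$. By Lemma~\ref{grad}~a) and b), there is an $(m+1)$-invariant cubic $q$ with $|f-q|\ls L^2W(x^+)$ on $O_m\cap B(x^+,L)$. Both terms of $b_m$ reproduce $q$. Near $x$ they use only the values of $f$ on $O_m$ within distance $C(LV_m(x)+|x^-|)$ of $x$. By the chaining remark,
\[
|\nabla^ib_m(x)|\ls L^{2-i}(V_m^pK_{m+1})(x)(1+|x^-|/L)^p .
\]
Since $Q^-=0$, \eqref{crude} and \eqref{mass} give $|\cE(b_m)|\ls1$. Altogether $|\cE(f_{0,1})|\ls1$.

(3) \emph{Conclusion.} Take the cubic $q$ of Lemma~\ref{grad}~a) for $m=0$ and $x=Q$. Adjust it so that $f-q$ vanishes to first order at $Q$. On $O\cap B(Q,1)$, the polynomial $\cL q-\pi(h)+h(Q)$ is $O(V^pK_0)$. If $Q_j=0$, then so is $D_jq$, by Lemma~\ref{grad}~b).

We have $|X-Q|\ls U$. By the chaining remark, the derivatives of $f_{0,1}-q$ at $X$ are $\ls(1+U)^p(V^pK_0)(Q)$. Thus
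\[
|\cL f_{0,1}(X)-\pi(h)+h(Q)|+\sum_j\one_{\{Q_j=0\}}|D_jf_{0,1}(X)|\ls(1+U)^p(V^pK_0)(Q).
\]
The right-hand side has bounded mean by \eqref{clock} and \eqref{mass}. Now \eqref{bar} with $a=f_{0,1}$ gives $|\E h(Q)-\pi(h)|\ls1$.
\end{proof}

\section{Proof of Lemma \ref{grad}}\label{s:grad}

\subsection{Estimates for the flow of \eqref{rbm}}

All processes $Z^x$ are driven by the same Brownian motion. By the occupation times formula, they spend zero time on $\partial O$. Lemma~\ref{skor}~a) gives, for every $p$, every $t>0$ and every level $l$,
\begin{equation}\label{mom}
\|Z^x_{F_l}(t)\|_{L^p}\ls\ell_l\big(1+\min\{|x_{F_l}|/\ell_l,\ |x_{F_l}|^2/t\}\big).
\end{equation}
In particular $\|\Theta_m(Z^x(t))\|_{L^p}\ls\Theta_m(x)$, and $\pi$ has all moments.

Let $H$ have a polynomially bounded gradient. By the strong Markov property and interior regularity, $u_t=P_tH$ is a smooth solution of $\partial_tu=\cL u$ in the interior of $O$. If $u_t\in C^1(O)$, then
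\begin{equation}\label{bc}
D_ju_t=0\quad\text{on face }j .
\end{equation}
Indeed, let $x$ lie on face $j$ only. Until another face is hit, $Z^{x+\epsilon R_j}=Z^x+(\epsilon-Y^x_j)_+R_j$. Since $Y_j^x$ becomes positive at once, the two processes coalesce before time $t$ with probability $1-o(1)$ as $\epsilon\downarrow0$.

Fix $m\ge1$, $j\in F_m$, an interior point $x$ and a small $\epsilon>0$. Put $Z=Z^x$, $Z'=Z^{x+\epsilon R_j}$ and
\[
\Delta=\epsilon^{-1}R^{-1}(Z'-Z),\qquad \tau=\ell_m^2,\qquad G_b=\Theta_m(x)+b+B^*(b\tau)/\ell_m .
\]
Let $\mathsf b$ be the first $b\ge1$ such that $Z$ or $Z'$ has hit a face in $S_m$ by time $b\tau$. Set
\[
\vartheta_b=\one_{\{\mathsf b\ge b\}}\sup_{(b-1)\tau\le t\le b\tau}|\Delta(t)| .
\]
The contraction used in part b) below goes back to \cite{BC20,BB20}.

\begin{lemma}\label{flow}
For every $p$ the following hold.
\begin{enumerate}
\item $|\Delta|\ls1$, and $|Z(t)-x|\ls\ell_mG_b$ for $t\le b\tau$. If $\Delta_i(b\tau)\ne0$, then $Z_i(b\tau)\ls\ell_mG_b$.
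\item $\|\vartheta_b\|_{L^2}\ls(\Theta_m(x)^2/b)^p$.
\item For a suitable constant $C_0$, the first $\mathsf b'\ge0$ with $\Theta_m(Z(\mathsf b'\tau))\le C_0$ satisfies $\|\mathsf b'\|_{L^p}\ls\Theta_m(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Use the Lipschitz property and Lemma~\ref{skor}. If $\Delta_i(b\tau)\ne0$, then either $i\in F$, or one of the two processes has hit face $i$.

b) Let $v=R^{-1}\one$, so that $\Gamma^\top v\le\kappa v$ for some $\kappa<1$. Put $\|\Delta\|=\max_i|\Delta_i|/v_i$. The coordinate $\Delta_i$ increases only when $Z_i'=0$. At such times $(R\Delta)_i\le0$, so $\Delta_i\le\kappa v_i\|\Delta\|$. Likewise, it decreases only when $Z_i=0$, and then $\Delta_i\ge-\kappa v_i\|\Delta\|$.

Hence $\|\Delta\|$ is nonincreasing. As long as $\Delta_S=0$, it shrinks by the factor $\kappa$ over every interval in which both processes hit all faces in $F$.

Let $b\ge C\Theta_m(x)^2$. Choose $c\sqrt b$ disjoint intervals of length $\sqrt b\,\tau$ in $[b\tau/2,(b-1)\tau]$. By Lemma~\ref{skor}~c) and \eqref{mom}, all of them have this hitting property, except with probability $O(b^{-2p})$.

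c) By Lemma~\ref{skor}~a), $\Theta_m(Z)\ls1+\sum\zeta$. Each $\zeta$ is a one-dimensional reflected Brownian motion with drift $-c$, run on a time scale $\ell_l^2\le\tau$. For small $c'>0$, the sum $\mathsf s_b=\sum e^{c'\zeta(b\tau)}$ satisfies
\[
\E[\mathsf s_{b+1}\mid\mathscr F_{b\tau}]\le(1-c)\mathsf s_b+C.
\]
The usual supermartingale argument gives $\E e^{c\mathsf b'}\ls\mathsf s_0\ls e^{C\Theta_m(x)}$.
\end{proof}

\subsection{A Bismut-type estimate, uniformly in the drift}

For $I\supset F_m$, let $P^I_t$ be the semigroup of \eqref{rbm} on $\{z_I\ge0\}$, with reflection on the faces in $I$ only. We write $\partial$ for any of the derivatives $\partial/\partial z_a$, $a\notin I$.

\begin{lemma}\label{bismut}
Let $0\le m\le n$, $0<t\le\ell_{m+1}^2$ and $\Omega(z)=\Theta_m(z)+|z-x|/\sqrt t$, where $x$ is fixed. If $|\nabla H|\le\Omega^{p_0}$, then
\[
|\nabla^2P_tH|\ls t^{-1/2}\Omega^p,\qquad|\partial^k\nabla^2P^I_tH|\ls t^{-(k+1)/2}\Omega^p .
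\]
\end{lemma}

\begin{proof}
By recentring $\Omega$, it suffices to prove the bounds at $x$, and we may take $x$ in the interior. Put $w(z)=1+|z-x|/\sqrt t$. We use \eqref{mom}, and Lemma~\ref{skor}~b) at the least level $l$ with $\sqrt t\le\ell_{l+1}$. For every $p$ they give
\begin{equation}\label{om}
\begin{aligned}
\|\Omega(Z^z(s))\|_{L^p}&\ls\Omega(z)&&(s\le t),\\
\|\Omega(Z^z(s))\|_{L^p}&\ls\Theta_m(x)^2w(z)^2&&(t/2\le s\le t).
\end{aligned}
\end{equation}
Along a line $z+ay$ with $|y|=1$, write $Z^a$ for the solution and $J^a$ for its right derivative in $a$. Since $Y$ is convex and Lipschitz in the starting point, $J^a$ exists, $|J^a|\ls1$, and
\[
R^{-1}(J^{a'}-J^a)\ge0\qquad(a<a').
\]

(1) \emph{A monotone test function.} Choose an even $r\ge2p_0$. Let $\zeta=R^{-1}(z-x)/\sqrt t$ and $l_i=\zeta_i+\sum_j\zeta_j$, and set $\Psi=\sqrt t\sum_i(l_i+l_i^{r+1})$. Then $D_j\Psi\asymp w^r$ for all $j$, and $|\nabla^2\Psi|\ls w^r/\sqrt t$.

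Put $u_s=P_s\Psi$ for $s\le t$. Its derivative along the line is $\E[\nabla\Psi(Z^a(s))\cdot J^a(s)]$. So, for small $a<a'$,
\begin{equation}\label{convex}
\begin{aligned}
&\nabla_yu_s(z+a'y)-\nabla_yu_s(z+ay)\\
&\qquad\ge c\,\E\big[w(Z^a(s))^r|J^{a'}(s)-J^a(s)|\big]-C(a'-a)t^{-1/2}\Omega(z)^p .
\end{aligned}
\end{equation}
In particular $\nabla^2u_s\ge-Ct^{-1/2}\Omega^p\,\mathrm{Id}$.

By Brownian scaling, replacing $s$ by $\sigma^2s$, $\sigma>1$, amounts to replacing $(\delta,B)$ by $(\sigma^2\delta,\sigma B)$. By minimality of the regulator, increasing $\delta$ decreases $R^{-1}Z$, and hence $\Psi(Z)$. Replacing $B$ by $\sigma B$ moves $Z$ by $O((\sigma-1)B^*(s))$. Therefore $\partial_su_s\le Cs^{-1/2}\Omega^p$.

Now $\frac12\Sigma:\nabla^2u_s=\partial_su_s+\sum_j\delta_jD_ju_s$. A lower bound on the Hessian and an upper bound on this trace control the whole Hessian:
\begin{equation}\label{trace}
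|\nabla^2u_s|\ls s^{-1/2}\Omega^p+\sum_j\delta_j|D_ju_s| .
\end{equation}
As $|\nabla u_s|\ls\Omega^p$, the Hessian is polynomially bounded, and \eqref{bc} applies.

(2) \emph{The drift terms.} We show that $\delta_j|D_ju_s|\ls s^{-1/2}\Omega^p$ for all $s\le t$, by downward induction on the group $l$ of $j$. This is clear if $\ell_l\ge\sqrt t$. Let $\ell_l<\sqrt t$, so that $l\le m$, and assume the claim for $j\in S_l$. By \eqref{trace} and \eqref{bc},
\[
|\nabla^2u_s(z)|\le Cs^{-1/2}\Omega(z)^p+C_1\sum_{j\in F_l}\delta_j\int_0^{z_j}|\nabla^2u_s(z-\sigma e_j)|\dif\sigma .
\]
Fix $z_{S_l}$, multiply by $e^{-2dC_1\Theta_l(z)}$, and take the supremum over $z_{F_l}$. The integral terms are absorbed. Hence $|\nabla^2u_s|\ls s^{-1/2}\Omega^p$ on $\{\Theta_l\le C_0+1\}$. By \eqref{bc}, on this set and for all $i$,
\[
|D_iu_s(z)|\ls z_i(1+z_i/\sqrt t)^ps^{-1/2}\Omega(z)^p .
\]

For general $z$, use Lemma~\ref{flow} at level $l$ with starting point $z$. On $\{\mathsf b'\tau\le s/2\}$, apply the Markov property at time $\mathsf b'\tau$. Only the derivatives $D_i$ with $Z_i\ls\ell_lG_{\mathsf b'}$ then occur. By H\"older's inequality and \eqref{om},
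\begin{align*}
|D_ju_s(z)|&\ls\Omega(z)^p\Big(\frac{\ell_l}{\sqrt s}\sum_b(1+b)^p\,\mathbb P(\mathsf b'=b)^{1/2}+\mathbb P(\mathsf b'\tau>s/2)^{1/2}\Big)\\
&\ls\Omega(z)^p\,\ell_l\,s^{-1/2}.
\end{align*}
This completes the induction. Thus $|\nabla^2u_s|\ls s^{-1/2}\Omega^p$, and \eqref{convex} with $z=x$ yields
\begin{equation}\label{jac}
\E\big[w(Z^a(s))^r|J^{a'}(s)-J^a(s)|\big]\ls(a'-a)s^{-1/2}\Theta_m(x)^p .
\end{equation}

(3) \emph{General $H$.} We use the martingale argument behind Bismut's formula and the reverse Poincar\'e inequality, cf.\ \cite{BGL14}. Let now $u_s=P_sH$, and put $g^a(s)=\nabla u_{t-s}(Z^a(s))$. Then
\[
\nabla_yu_t(x+ay)=\frac2t\int_0^{t/2}\E[g^a(s)\cdot J^a(s)]\dif s .
\]
The martingale $u_{t-s}(Z^a(s))$ is a stochastic integral against $B$. By It\^o's formula in the interior, its integrand is $g^a$. Hence
\[
\E\int_0^t|g^{a'}-g^a|^2\dif s\ls\E|H(Z^{a'}(t))-H(Z^a(t))|^2\ls(a'-a)^2\Theta_m(x)^p .
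\]
By \eqref{om}, $|g^a(s)|\ls\Theta_m(x)^pw(Z^a(s))^r$ for $s\le t/2$. Together with \eqref{jac}, these bounds give
\[
|\nabla_yu_t(x+a'y)-\nabla_yu_t(x+ay)|\ls(a'-a)t^{-1/2}\Theta_m(x)^p .
\]
This proves the first estimate.

(4) Translating $x$ and $H$ to infinity in the coordinates outside $I$, we get the same estimate for $P_t^I$. Finally, split off from $B$ an independent Brownian motion in these coordinates with covariance $\mathrm{Id}/(2A)$. Then
\begin{equation}\label{split}
P_t^I=\tilde P^I_tH^I_t,
\end{equation}
where $H_t^I$ is the corresponding Gaussian convolution and $\tilde P^I_t$ is again uniformly elliptic. Each $\partial$ commutes with $\tilde P_t^I$ and costs a factor $t^{-1/2}$ when it falls on $H_t^I$.
\end{proof}

We can now treat level $n$. There $\mathsf b=\infty$, so Lemma~\ref{flow}~b) gives $\int_0^\infty|\nabla P_th|\dif t\ls\ell_n^2V^p$. Thus $f$ is well defined, $|\nabla f|\ls\ell_n^2V^p$, and
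\[
f=P_\tau f+\int_0^\tau(P_th-\pi(h))\dif t .
\]
With $\tau=\ell_n^2$, Lemma~\ref{bismut} gives $|\nabla^2f|\ls\ell_nV^p$. This is Lemma~\ref{grad}~a) for $m=n$. The equation for $f$ and its smoothness in the interior follow from interior regularity. The boundary condition follows from \eqref{bc}.

\subsection{Localization}

\begin{lemma}\label{local}
Let $m<n$ and $\rho\le\ell_{m+1}$, and let $I$ be $F_m$ or $F_m\cup\{i\}$. Let $x\in O$ satisfy $x_I=0$ and $x_a\ge\rho$ for $a\notin I$. Let $q$ be a cubic with $D_jq=0$ for $j\in I$, and suppose that $u=f-q$ satisfies
\[
u(x)=0,\quad\nabla u(x)=0,\qquad|\nabla^2u|\ls K\Theta_m^p\ \text{ on }O\cap B(x,\rho),
\]
where $K\ge\rho$. Then $|\nabla\cL u|\ls K/\rho$ on this ball. Moreover, there is a cut-off function $\chi$ such that for $\tau\le\rho^2$, on $O\cap B(x,c\rho)$,
\begin{equation}\label{rep}
u=P^I_\tau(\chi u)+\int_0^\tau P_t^Ih\dif t+q_\tau+e_\tau .
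\end{equation}
Here $q_\tau$ is a quadratic polynomial with $D_jq_\tau=0$ for $j\in I$, and $|\partial^k\nabla^2e_\tau|\ls K\tau\rho^{-2-k}\Theta_m^p$ for $k\le2$. In particular, for every $s\le\rho$ we can write $u=u'+u''$ on the same set, with
\begin{equation}\label{two}
|\nabla^2u'|\ls s\,\Theta_m^p,\qquad|\partial^2\nabla^2u''|\ls(s^{-1}+K\rho^{-2})\Theta_m^p .
\end{equation}
\end{lemma}

Since $D_jf(x)=0$ for $j\in I$, the conditions at $x$ can always be met by changing the affine part of $q$.

\begin{proof}
Put $h'=h-h(x)$. Then $\cL u=q_0-h'$, where $q_0$ is quadratic and $D_jq_0=0$ for $j\in I$. The terms $\delta_jD_ju$, $j\in F_m$, vanish on $O_m$. Hence $|q_0|\ls K$ on $O_m\cap B(x,\rho)$. As $q_0$ is $m$-invariant, $|\nabla q_0(z)|\ls K\rho^{-1}(1+|z-x|/\rho)$ everywhere.

Let $v,\kappa$ be as in the proof of Lemma~\ref{flow}, and fix $\kappa'\in(\kappa,1)$. Take a smooth $\chi_1$ which is $1$ on $(-\infty,\kappa']$ and $0$ on $[1,\infty)$. Define $\Pi_I$ like $\Pi_m$, with $I$ in place of $F$. With $\rho'=c\rho$, put
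\[
\chi(z)=\chi_1\Big(\frac{|\Pi_I(z-x)|}{\rho'}\Big)\prod_{j\in I}\chi_1\Big(\frac{(R_{II}^{-1}z_I)_j}{v_j\rho'}\Big).
\]
On $\{z_I\ge0\}$, this function is supported in $B(x,\rho)$, and it equals $1$ on a ball $B(x,2c\rho)$. For $j\in I$,
\begin{equation}\label{cut}
D_j\chi(z)\ne0\quad\Longrightarrow\quad z_j\ge(\kappa'-\kappa)\rho' .
\end{equation}
So $\chi u$ satisfies the boundary conditions. By \eqref{cut} also $|\nabla^k\cL\chi|\ls\Theta_m\rho^{-2-k}$.

It follows that $\cL(\chi u)=q_0-h'+e$, where $e=0$ on $B(x,2c\rho)$. For $z_0\in B(x,c\rho)$ we have
\[
|\nabla e(z)|\ls K\rho^{-4}|z-z_0|^3\,\Theta_m(z)^p .
\]
Lemma~\ref{bismut}, centred at $z_0$, gives $|\partial^k\nabla^2P_t^Ie(z_0)|\ls K\rho^{-4}t^{1-k/2}\Theta_m(z_0)^p$.

Dynkin's formula holds for $\chi u$: apply It\^o's formula to $(\chi u)(\cdot+\epsilon\one)$ and let $\epsilon\downarrow0$. Since $\Pi_IZ$ is a Brownian motion with drift, $P_t^Iq_0$ is a polynomial of the same type as $q_0$. This proves \eqref{rep}. For \eqref{two}, take $\tau=\rho^2$ and $u'=\int_0^{s^2}P_t^Ih\dif t$, and use Lemma~\ref{bismut}.
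\end{proof}

\subsection{Proof of Lemma \ref{grad}}

\subsubsection{Proof of \textup{a)} and \textup{b)}}

Assertion b) at level $m$ follows from a) at the levels $\ge m$. Indeed, let $l\ge m$ be the least level with $j\in F_l$. By a), $|\nabla D_jf|\ls V^pK_l$. Integrate from face $j$, and use $K_l\ls(1+x_j/\ell_m)^pK_m$.

We prove a) by downward induction. Assume it at all levels above $m$, and write $\ell=\ell_m$.

(1) We first show that
\begin{equation}\label{fast}
|D_jf|\ls\ell\,V^pK_m,\qquad j\in F_m .
\end{equation}
Use the coupling of Lemma~\ref{flow}, and stop the martingale $f(Z(t))+\int_0^t(h(Z)-\pi(h))\dif s$ at time $(\mathsf b\wedge b)\tau$. As $b\to\infty$, the contribution of $\{\mathsf b>b\}$ vanishes by Lemma~\ref{flow}~b).

On $\{\mathsf b=b\}$ a slow face has been hit. So $\sd_m(x)\ls\ell G_b$, that is, $1\ls G_b^2\,\varphi(\sd_m(x)/\ell)$. By Lemma~\ref{flow}~a) and assertion b) at level $m+1$,
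\[
|D_jf(x)|\ls\limsup_{\epsilon\downarrow0}\sum_b\E\Big[\vartheta_b\Big(\ell^2+\ell\,G_b^p\,V(Z(b\tau))^p\big(\varphi(\sd_m/\ell)K_{m+1}\big)(x)\Big)\Big].
\]
H\"older's inequality, \eqref{mom} and Lemma~\ref{flow}~b) give \eqref{fast}.

(2) Let $x_1\in O$ be the centre of the ball in a). Put $x=\Pi_mx_1$ and $\rho=\sd_m(x)$. If $\rho\le C(\ell+|(x_1)_F|)$, then $K_{m+1}\ls V^2K_m$ on $O\cap B(x_1,\ell)$. In this case the cubic from level $m+1$ will do.

Otherwise, for large $C$, the ball $B(x_1,\ell)$ and its projection lie in $B(x,c\rho)$. Apply Lemma~\ref{local} with $I=F_m$, the cubic from level $m+1$, and $K=(V^pK_{m+1})(x)$. Note that $\ell+K\ell^2/\rho^2\ls K':=(V^pK_m)(x)$.

Take $\tau=\ell^2$ in \eqref{rep}. Let $H=\chi u-(\chi u)\circ\Pi_m$ and $\Omega(z)=\Theta_m(z)+|z-x|/\ell$. For $j\in F_m$, \eqref{cut} gives
\[
|uD_j\chi|\ls K\rho\,\Theta_m^p\one_{\{z_j\ge c\rho\}}\ls K\ell^3\rho^{-2}\Theta_m^p .
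\]
Together with \eqref{fast}, this shows $|D_jH|\ls\ell K'\Omega^p$, and hence $|H|\ls\ell^2K'\Omega^p$. The convolution $H_\tau^I$ controls the remaining directions, so $|\nabla H^I_\tau H|\ls\ell K'\Omega^p$. By \eqref{split} and Lemma~\ref{bismut}, $|\nabla^2P_\tau^IH|\ls K'\Omega^p$.

The function $P^I_\tau((\chi u)\circ\Pi_m)$ is $m$-invariant. So \eqref{rep} writes $u$ as an $m$-invariant function plus a function whose Hessian is $\ls K'\Omega^p$. Consequently,
\[
|\nabla^2(u-u\circ\Pi_m)|\ls V^pK_m\quad\text{on }O\cap B(x_1,\ell).
\]
Finally, use \eqref{two} with $s=\ell$, and let $q'$ be the Taylor cubic of $u''|_{O_m}$ at $x$. The Hessian of $u|_{O_m}-q'$ is $\ls K'$ within distance $C\ell$ of $x$. Therefore $q+q'\circ\Pi_m$ satisfies a).

\subsubsection{Proof of \textup{c)}}

Write $\sd=\sd_m(x)$, $\sr=\sr_m(x)$ and $K=(V^pK_{m+1})(x)$. If $s\ge c\sr$, then $\gamma_s(x)\ge c$, and c) follows from a) at level $m+1$. We may therefore assume that $s/\sr$ is small.

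Let $q$ be an $m$-invariant cubic, $u=f-q$ and $g=u|_{O_m}$. On $O_m$, the difference $\cL(g\circ\Pi_m)-\cL u$ involves only the derivatives $\nabla D_jf$, $j\in F_m$. By a),
\begin{equation}\label{slice}
\tilde\cL g=\cL u+e,\qquad|e|\ls V^pK_m .
\end{equation}
Here $\tilde\cL$ is a uniformly elliptic operator on $E_m$ with constant coefficients and drift $O(1/\ell_{m+1})$. To have classical derivatives in what follows, work on the slice $z_F=\epsilon\one$ and let $\epsilon\downarrow0$.

(1) \emph{Near a single slow face.} Suppose that $\sd=x_i\le c\sr$, and let $x^\circ=x-x_ie_i$. Let $l>m$ be the group of $i$. Near $x^\circ$ we have $K_l\ls K_{m+1}$. So Lemma~\ref{local} applies at $x^\circ$ with $I=F_m\cup\{i\}$, $\rho=\sr$, and the cubic from level $l$.

Call $e_a$, $a\notin I$, the tangential directions. By \eqref{two}, the tangential second differences of $\nabla^2g$ with step $\sigma$ are $\ls K\sigma/\sr$. Since $|\nabla^2g|\ls K$, its tangential first differences are $\ls K(\sigma/\sr)^{1/2}$.

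If $a$ is tangential and $b\in S_m$, then $\partial_a\partial_bg$ has the same modulus of continuity in the direction $e_i$. To see this, write the mixed difference of $\partial_bg$ with steps $\sigma e_a$ and $\sigma e_i$ once as an integral along $e_a$ and once as an integral along $e_i$.

The remaining entry $\partial_i^2g$ is determined by \eqref{slice}, where $|\nabla\cL u|\ls K/\sr$. Hence, on $O_m\cap B(x^\circ,c\sr)$,
\begin{equation}\label{holder}
\nabla^2g=\mathsf M+e'\,e_ie_i^\top,\quad|\mathsf M(z)-\mathsf M(z')|\ls K\Big(\frac{|z-z'|}\sr\Big)^{1/2},\quad|e'|\ls V^pK_m .
\end{equation}

Compare $g$ with the quadratic polynomial which has the same value and gradient at $x$ and has Hessian $\mathsf M(x)$. Move from $x$ first tangentially and then along $e_i$. The term $e'$ enters only on the second leg, and there $\int|e'|\dif z_i\ls V(x)^ps\ell+K\ell$. So the error on $O_m\cap B(x,s)$ is
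\[
\ls s^2\big(K(s/\sr)^{1/2}+V(x)^p\ell+K\ell/s\big).
\]
This proves c) when $s\ge\sd/8$.

(2) \emph{Away from the slow faces.} Let $s<\sd/8$ and $\rho=\sd/2$. We can choose $q$ so that $g(x)=0$, $\nabla g(x)=0$, and
\[
|\nabla^2g|\ls K'':=K(\sd/\sr)^{1/2}+(V^pK_m)(x)\quad\text{on }E_m\cap B(x,\rho).
\]
This follows from \eqref{holder} if $\sd\le c\sr$, and from a) at level $m+1$ otherwise. Note that $K''\ge\rho$. By \eqref{slice}, $\tilde\cL g=q_0-h'+e$, where $h'=h-h(x)$ and $q_0$ is a quadratic polynomial of size $\ls K''$ on the ball.

Let $\tilde H_t$ be the Gaussian semigroup of $\tilde\cL$. Let $\chi$ be a standard cut-off function which is supported in $B(x,\rho)$ and equals $1$ on $B(x,\rho/2)$. Then
\[
\chi g=\tilde H_{\rho^2}(\chi g)+\int_0^{\rho^2}\tilde H_t(h'-\chi e-q_0-e_0)\dif t,
\]
where $e_0$ vanishes on $B(x,\rho/2)$ and $|e_0(z)|\ls K''(1+|z-x|/\rho)^2$.

On $B(x,s)$, the term $\int_0^{s^2}\tilde H_t(h'-\chi e)\dif t$ is $\ls s^2(s+\|\chi e\|_\infty)$. By the Gaussian kernel bounds, the sum of all other terms has fourth derivatives
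\[
\ls s^{-1}+s^{-2}\|\chi e\|_\infty+K''\rho^{-2}.
\]
Thus, on $B(x,s)$, the function $g$ differs from a cubic by
\[
\ls s^2\big(s+(V^pK_m)(x)+K''s^2/\sd^2\big).
\]
Since $K_m\ls s+K_{m+1}\varphi(\sd/s)\ell/s$ for $\ell\le s\le\sd$, this is the bound in c). \qed

\section{A lower bound}\label{s:lower}

The bound of Theorem~\ref{main} has the right order for every network. For the $M/G/1$ queue this is visible already in the mean.

\begin{proposition}
Under \textup{\textbf{(H1)}} and \textup{\textbf{(H2)}} we have $W_1(\law(Q),\pi)\ge c$. For the $M/G/1$ queue with load $\varrho=\lambda/\mu$ and normalized service time $T$,
\[
\E Q-\int x\,\pi(\mathrm dx)=\frac\varrho2\,(1-\operatorname{Var}T).
\]
\end{proposition}

\begin{proof}
Start $Z$ with the law $\pi$. Given $Z(0)=z$, choose $v\in[1,2]^d$ with $z_1+v_1\in\mathbb Z+\frac12$. The path $z+tv$ needs no reflection.

Fix a small constant $\epsilon>0$. By the Cameron--Martin formula, $\theta t+B(t)$ stays within $\epsilon$ of $tv$ on $[0,1]$ with probability at least $c$. On this event the Lipschitz property gives $|Z(1)-z-v|\le\frac14$. Hence $h(x)=\operatorname{dist}(x_1,\mathbb Z)$ satisfies $\pi(h)\ge c/4$, whereas $h(Q)=0$.

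For the $M/G/1$ queue, $\Sigma=\lambda(1+\operatorname{Var}T)$. So $\pi$ is exponential with mean
\[
\frac{\Sigma}{2\delta}=\frac{\varrho(1+\operatorname{Var}T)}{2(1-\varrho)} .
\]
The Pollaczek--Khinchine formula gives $\E Q=\varrho+\varrho^2(1+\operatorname{Var}T)/(2(1-\varrho))$. Subtracting the two means completes the proof.
\end{proof}

\end{document}
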